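\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{A Limit on a Flat Extra Dimension Far below the Dark-Energy Length Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a lower bound on the number of Kaluza-Klein gravitons made while the Universe was being reheated, and compare their decay photons with published EGRET data. If the reheating temperature obeys $T_{\rm RH}\geq 5.96$~MeV, a single flat extra dimension must have a radius $R\leq 18$~nm at 95\% confidence, or $R\leq 50$~nm if no astrophysical background is subtracted. For lower $T_{\rm RH}$ these limits weaken no faster than $T_{\rm RH}^{-7}$. The best torsion-balance limit is $30~\mu$m, and the previous cosmological limit is of order $0.1~\mu$m.
\end{abstract}
\maketitle

The density of dark energy defines a length $\lambda_{\rm d}\approx 85~\mu$m at which gravity might change its character. One possibility is that gravity spreads into a compact dimension of radius $R$ that ordinary matter cannot enter~\cite{add}. The ``dark dimension'' proposal~\cite{mvv} ties $R$ to $\lambda_{\rm d}$ and places it near a micron. Kapner {\it et al.}~\cite{kapner} tested the inverse-square law below $\lambda_{\rm d}$ and found $R\leq 44~\mu$m, which Lee {\it et al.}~\cite{lee} lowered to $30~\mu$m. Stellar cooling gives weaker limits on a single dimension~\cite{hardy}.

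The Kaluza-Klein (KK) gravitons whose exchange is sought by torsion balances would also be produced in the early Universe, and would later decay into photons. Hall and Smith~\cite{hall} used this to constrain two or more dimensions. Hannestad~\cite{hannestad} strengthened their limits by counting gravitons made before reheating was complete (see also Ref.~\cite{gkr}). Fast decays into lighter gravitons could hide the signal~\cite{gonzalo}, but Lee, Randall and Riojas~\cite{lrr} and Langhoff~\cite{langhoff} recently found such decays to be strongly suppressed. Langhoff combined the gamma-ray argument with the lower bound on the reheating temperature $T_{\rm RH}$, and concluded that a single flat dimension must be almost three orders of magnitude smaller than $\lambda_{\rm d}$. This is the strongest limit known to us. We compare with it as stated in his abstract, that is, $0.1~\mu$m or somewhat more, and have not reproduced his analysis.

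In this Letter we use the mechanism of Refs.~\cite{hall,hannestad,langhoff} to reach $R\leq\lambda_{\rm d}/4700$. Our analysis has two main elements.
\newline
1) We bound the graviton abundance analytically, in the same reheating model that is used to derive the limit on $T_{\rm RH}$. Most of the relevant gravitons turn out to be made at temperatures above $T_{\rm RH}$.
\newline
2) Gravitons much heavier than 100~MeV have already decayed, so the photon spectrum drops abruptly above 50~MeV. We exploit this drop with a two-band comparison that needs only a one-sided assumption about the astrophysical background.
\newline
We report no new measurement. All integrals are evaluated by short quadratures whose entries are tabulated below.

We take the extra dimension to be a flat circle that had its present radius by the time the temperature $T$ fell to 15~MeV. Let $M=2.435\times10^{21}$~MeV be the reduced Planck mass, with $\hbar=c=1$. There are $2R\,dm$ modes in a mass interval $dm$, each coupled to the stress tensor with strength $1/M$. These are the couplings that give the Yukawa strength $\alpha=8/3$ used in Ref.~\cite{kapner}. Below the muon threshold the widths into $\gamma\gamma$, $e^+e^-$ and all $\nu\bar\nu$ pairs stand in the ratio $4:2:3$, with~\cite{rules}
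\begin{equation}
\Gamma_{\gamma\gamma}=\frac{m^3}{80\pi M^2}~,\qquad
\Gamma=\frac94\,\Gamma_{\gamma\gamma}~.
\label{eq:width}
\end{equation}
Momentum conservation around the circle closes the bulk decays into lighter gravitons. We assume that there are no other important channels.

The two modes of each mass can be recombined into one with coupling $\sqrt2/M$ and one that decouples. If this coherence survives, or if we live at an end of the orbifold $S^1/Z_2$, the same number of gravitons is made but they decay twice as fast. We therefore multiply the late-time widths by $\beta=1$ or 2 and quote the weaker limit.

By detailed balance, a plasma with Boltzmann statistics fills one mode at a rate $5\Gamma m^2TK_1(m/T)/2\pi^2$ per unit volume, where $K_1$ is a modified Bessel function. Before decays, the comoving number per unit mass is then
\begin{equation}
n(m)=\frac{9Rm^5}{64\pi^3M^2}\int dt\,a^3\,T K_1(m/T)~,
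\label{eq:n}
\end{equation}
where the scale factor $a$ equals 1 today. Other production processes can only add to $n$. Near our limit the gravitons are far too few to affect the expansion.

We adopt the usual model of reheating, in which nonrelativistic matter $\phi$ dominates and then decays into the plasma:
\begin{equation}
\dot\rho_\phi=-(3H+\Gamma_\phi)\rho_\phi~,\quad
\dot\rho_r=-4H\rho_r+\Gamma_\phi\rho_\phi~.
\label{eq:model}
\end{equation}
Standard cosmology follows. With $g=10.75$, define $h=\pi\sqrt{g/90}=1.086$ and $\sigma=2\pi^2g/45=4.715$. The reheating temperature is defined by $\Gamma_\phi=3hT_{\rm RH}^2/M$. For this model and definition, with electromagnetic $\phi$ decays, Barbieri {\it et al.}~\cite{barbieri} find $T_{\rm RH}>5.96$~MeV at 95\% confidence from nucleosynthesis, the microwave background and galaxy surveys.

Write the total density as $\rho=\pi^2g\Theta^4/30$, so that $H=h\Theta^2/M$, and set
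\begin{equation}
f=\frac{\rho_r}{\rho}~,\qquad
y=\frac{2\Gamma_\phi}{5H}=\frac{6T_{\rm RH}^2}{5\Theta^2}~.
\end{equation}
The plasma temperature is $T=f^{1/4}\Theta$. Equation~\ref{eq:model} gives $\dot\rho=-(3+f)H\rho$ and $\dot f=(1-f)(\Gamma_\phi-Hf)$. Hence
\begin{equation}
\frac{d\ln y}{dt}=\frac{3+f}{2}H~,\qquad
\frac{df}{dy}=(1-f)\,\frac{5-2f/y}{3+f}~.
\label{eq:ode}
\end{equation}

The last fraction exceeds 1 exactly when $f<2y/(2+y)$. Also $1-e^{-y}\leq 2y/(2+y)$, which is a rearrangement of $\tanh(y/2)\leq y/2$. The quantity $-\ln(1-f)-y$ therefore increases whenever it is negative. If reheating begins at $y_i$, this quantity starts at or above $-y_i$ and can never fall below $-y_i$. Thus $f\geq1-e^{-(y-y_i)}$. We assume that the initial density exceeded about $(1~{\rm GeV})^4$. Then $y_i$ is less than 1\% of every $y$ that we use, and we may write
\begin{equation}
f\geq 1-e^{-y}~.
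\label{eq:f}
\end{equation}

Later $\phi$ decays dilute the gravitons. Since $d\ln(a^4\rho)/dt=(1-f)H$, we have
\begin{equation}
a^3=\frac{s_0\,e^{-3W/4}}{\sigma\Theta^3}~,\qquad
W=\int_y^\infty\frac{2(1-f)}{3+f}\,\frac{dy'}{y'}~,
\label{eq:a}
\end{equation}
where $s_0=2891~{\rm cm}^{-3}$ is the present entropy density. Inserting Eqs.~\ref{eq:ode} and \ref{eq:a} in Eq.~\ref{eq:n} gives the photon emissivity $q=2\Gamma_{\gamma\gamma}n$ as
\begin{align}
q(m)&=\frac{9Rs_0\,m^8\,J(m)}{2560\pi^4h\sigma M^3T_{\rm RH}^4}~,
\label{eq:q}\\
J(m)&=\int \frac{dy}{y}\,b\,K_1(m/T)~,\quad
b=\frac{25y^2}{18}\,\frac{f^{1/4}e^{-3W/4}}{3+f}~.\nonumber
\end{align}
At fixed $y$, each of $f^{1/4}/(3+f)$, $e^{-3W/4}$ and $K_1(m/T)$ increases with the function $f$. We therefore obtain a lower bound on $q$ by taking equality in Eq.~\ref{eq:f}, as we do from now on. Expanding the integrand of $W$ in powers of $e^{-y'}$ then gives
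\begin{equation}
W=2\sum_{k\geq1}\frac{E_1(ky)}{4^k}~,\qquad
T=T_{\rm RH}\sqrt{\frac{6}{5y}}\,f^{1/4}~,
\end{equation}
where $E_1$ is the exponential integral.

\begin{table}[t]
\caption{Nodes for $J(m)$ at $T_{\rm RH}=5.96$~MeV. The midpoint rule in $\ln y$ gives $J=\ln2\,\sum b\,K_1(m/T)$. The first cell begins at $T=15.0$~MeV.}
\label{tab:nodes}
\begin{ruledtabular}
\begin{tabular}{cccc}
$y$ & $T$ (MeV) & $W$ & $b$\\ \hline
0.05 & 13.72 & 1.520 & $1.712\times10^{-4}$\\
0.1 & 11.47 & 1.099 & $1.093\times10^{-3}$\\
0.2 & 9.526 & 0.716 & $6.659\times10^{-3}$\\
0.4 & 7.822 & 0.396 & $3.758\times10^{-2}$\\
0.8 & 6.288 & 0.167 & 0.1903\\
1.6 & 4.879 & 0.044 & 0.8558\\
3.2 & 3.612 & 0.005 & 3.541\\
\end{tabular}
\end{ruledtabular}
\end{table}

We discard all production above $T=15$~MeV, where muons and pions begin to matter. For $T_{\rm RH}=5.96$~MeV, Eq.~\ref{eq:q} becomes
\begin{equation}
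q=8.61\times10^{-42}\,\frac{R}{\mu{\rm m}}
\left(\frac{m}{\rm MeV}\right)^{8}\frac{J(m)}{\rm cm^3\,s\,MeV}~.
\end{equation}
The nodes in Table~\ref{tab:nodes} give $J=1.86\times10^{-5}$, $1.55\times10^{-6}$ and $1.77\times10^{-7}$ at $m=60$, 80 and 100~MeV. These values are about 8, 33 and 160 times those of a radiation era that starts abruptly at $T_{\rm RH}$. The resulting $q$ is listed in Table~\ref{tab:flux}.

To treat other reheating temperatures, we change the variable to $T$. With $p=y/(e^y-1)$ we have $d\ln T/d\ln y=-(2-p)/4$, and so
\begin{align}
\frac{J}{T_{\rm RH}^4}&=\int_0^{15\,{\rm MeV}}\frac{dT}{T^5}\,w\,K_1(m/T)~,\nonumber\\
w&=\frac{4f^{1/4}}{3+f}\cdot e^{-3W/4}\cdot\frac{2f}{2-p}~.
\label{eq:w}
\end{align}
Raising $T_{\rm RH}$ at fixed $T$ raises $y$. The first two factors of $w$ increase with $y$. The third has logarithmic slope $p(3-2p-y)/(2-p)$. This is positive for $y\leq2$, because $3-2p-y$ is concave and is positive at both ends of that range. For $y\geq2$ the third factor is at least 1, and the product of the other two exceeds 0.97. Thus $\min(w,0.97)$ never decreases with $T_{\rm RH}$. Capping $w$ at 0.97 affects only $T<5$~MeV in Table~\ref{tab:nodes} and changes our signal by less than 0.2\%. The limits found at 5.96~MeV therefore hold at all higher $T_{\rm RH}$.

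In the other direction,
\begin{equation}
w\left(\frac{T}{T_{\rm RH}}\right)^7\propto
\frac{f^3\,y^{-7/2}\,e^{-3W/4}}{(3+f)(2-p)}~.
\label{eq:scale}
\end{equation}
The denominator increases with $y$, and the numerator has logarithmic slope at most $3-\frac72+\frac12=0$. Lowering $T_{\rm RH}$ at fixed $T$ therefore reduces $w$ no faster than $T_{\rm RH}^7$.

The gravitons soon become cold and cluster with the dark matter. Photons reach us both from the Galactic halo and from cosmological distances. We use $H_0=67.4$~km/s/Mpc, $\Omega_m=0.315$ and a mean dark-matter density $\bar\rho=1.26$~keV/cm$^3$~\cite{planck}. The age of the Universe is then $t_0=4.35\times10^{17}$~s, and
\begin{equation}
\tau(a)\equiv\frac{t}{t_0}=\frac{{\rm arcsinh}(1.475\,a^{3/2})}{1.181}~.
\end{equation}
Equation~\ref{eq:width} gives $\gamma\equiv\Gamma t_0=(m/100~{\rm MeV})^3$ to within 0.2\%.

A photon emitted at scale factor $a$ arrives with energy $am/2$. Counting the decays whose photons land between $E_-$ and $E_+$ gives the intensity
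\begin{align}
I&=\frac{t_0}{4\pi}\left[L\int_{2E_-}^{2E_+}\! q\,\beta e^{-\beta\gamma}\,dm
+\int_{2E_-}^\infty\! q\,\ell\,dm\right],\label{eq:I}\\
\ell&=\frac{e^{-\beta\gamma\tau(a_-)}-e^{-\beta\gamma\tau(a_+)}}{\gamma}~,\quad
a_\pm=\min\left(1,\frac{2E_\pm}{m}\right),\nonumber
\end{align}
where $L$ is the halo's column density in units of $\bar\rho t_0$.

We count only the smallest column on the sky, toward the anticenter. That much is present in every direction and so belongs to the isotropic intensity. Take a Navarro-Frenk-White halo~\cite{nfw} with scale radius $r_s=20$~kpc, solar position $x=r_\odot/r_s=0.41$ and local density $\rho_\odot=0.4$~GeV/cm$^3$~\cite{local}. The column is
\begin{equation}
\rho_\odot r_s\,x(1+x)^2\left[\ln\frac{1+x}{x}-\frac1{1+x}\right],
\end{equation}
which equals $1.06\times10^{22}$~GeV/cm$^2$ and gives $L=0.64$.

\begin{table}[t]
\caption{Integrands of Eq.~\ref{eq:I}. The emissivity $q$ is for $R=1~\mu$m, in units of $10^{-32}~{\rm cm^{-3}\,s^{-1}\,MeV^{-1}}$. The weight $\ell_A$ is for the 30--50~MeV band.}
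\label{tab:flux}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{$\beta=1$} & \multicolumn{2}{c}{$\beta=2$}\\
$m$ (MeV) & $q$ & $e^{-\gamma}$ & $\ell_A$ & $2e^{-2\gamma}$ & $\ell_A$\\ \hline
60 & 2.69 & 0.806 & 0 & 1.298 & 0\\
80 & 2.24 & 0.599 & 0.180 & 0.718 & 0.232\\
100 & 1.52 & 0.368 & 0.213 & 0.271 & 0.202\\
120 & 0.915 & 0.178 & 0.137 & 0.063 & 0.099\\
140 & 0.504 & 0.064 & 0.086 & 0.008 & 0.047\\
160 & 0.258 & 0.017 & 0.054 & 0.001 & 0.022\\
180 & 0.125 & 0.003 & 0.033 & 0.000 & 0.010\\
\end{tabular}
\end{ruledtabular}
\end{table}

Call 30--50~MeV band $A$ and 70--100~MeV band $B$. For band $A$, Simpson's rule applied to Table~\ref{tab:flux} gives 54.0 and 19.4 for the two integrals in Eq.~\ref{eq:I} when $\beta=1$. It gives 69.0 and 20.9 when $\beta=2$. For band $B$ the integrals are 0.33 and 0.02 when $\beta=1$, and are smaller when $\beta=2$. From here on intensities are in units of $10^{-6}~{\rm cm^{-2}\,s^{-1}\,sr^{-1}}$. Since $ct_0/4\pi=1.039\times10^{27}$~cm, the weaker case, $\beta=1$, has
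\begin{equation}
I_A=0.561\,(R/{\rm nm})~,\qquad I_B=0.0024\,(R/{\rm nm})~.
\label{eq:signal}
\end{equation}

We examined the approximations behind Eq.~\ref{eq:signal}. Bose enhancement of the photons nearly cancels the Fermi suppression of the leptons. With $\eta_i=e^{-E_i/T}$ for the two colliding particles, the factor 9 in Eq.~\ref{eq:n} is replaced by at least $9-\eta_1-\eta_2$. This costs less than 1\% at the typical $m/T\approx8$. Muons and pions raise $g$ by less than 2\% at 15~MeV and lower the signal by about 1\% at most. The quadrature errors are also about 1\%. At $T_{\rm RH}=5.96$~MeV the effective number of neutrinos is 2.98~\cite{barbieri}, which changes the normalization of Eq.~\ref{eq:a} by 1\%.

Neutrinos that lag behind the plasma leave more energy in photons and electrons, and this compensates for their lost production. For $m/T\geq4$ the rate $TK_1(m/T)$ grows faster than $T^4$. If the lag is described by a fugacity $\xi$, the total rate is thus multiplied by at least
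\begin{equation}
\frac{6+3\xi^2}{9}\cdot\frac{10.75}{5.5+5.25\,\xi}\geq0.97~.
\end{equation}
To cover all these effects we reduce the predicted signal by 10\%. We did not fold the spectrum through the detector response. Even an effective area rising as $E^2$ across band $A$ would change the signal by only about 4\% relative to an $E^{-2}$ spectrum, far less than the calibration error.

Strong, Moskalenko and Reimer~\cite{smr} extracted the isotropic intensity from EGRET data. Their Table~2 gives
\begin{equation}
I_A^{\rm obs}=16.8\pm5.08~,\qquad I_B^{\rm obs}=6.66\pm0.67~,
\end{equation}
where the errors include their systematic uncertainties of 30\% and 10\%. For a nonnegative signal measured as $X\pm\delta$, we use the flat-prior 95\% upper limit $X_{\max}$ defined by
\begin{equation}
\Phi\left(\frac{X-X_{\max}}{\delta}\right)=0.05\,\Phi\left(\frac X\delta\right),
\label{eq:stat}
\end{equation}
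where $\Phi$ is the normal distribution function. Attributing every photon in band $A$ to gravitons gives $X_{\max}=25.2$, and hence $R\leq50$~nm.

Ordinary sources must supply much of this intensity, because at that radius Eq.~\ref{eq:signal} accounts for only 2\% of band $B$. We assume that their photon spectrum falls at least as fast as $E^{-2}$ between 30 and 100~MeV. The measured indices are $2.10\pm0.03$ above 30~MeV~\cite{sreekumar} and $2.32\pm0.02$ above 100~MeV~\cite{fermi}. An $E^{-2}$ spectrum has $I_A/I_B=28/9$, so ordinary sources then make a nonnegative contribution to
\begin{equation}
\Delta=I_A-\tfrac{28}{9}\,I_B~.
\end{equation}
Setting that contribution to zero gives the weakest limit.

We must also check that the production we discarded cannot lower $\Delta$. For $\beta=1$, the weight that multiplies $q$ in $\Delta$ is negative only between $m=140$ and 160~MeV, where it is at least $-0.042$. Since $zK_1(z)$ decreases, production at any one temperature gives a $q$ that rises no faster than $m^7$. In units of $q(140~{\rm MeV})\times{\rm MeV}$, the negative part is therefore at most 1.4. By Table~\ref{tab:flux}, the positive part from $m<140$~MeV is at least 2.5. For $\beta=2$ the weight is nowhere negative. Every temperature thus adds to $\Delta$, and the comparisons based on Eqs.~\ref{eq:w} and \ref{eq:scale} apply to $\Delta$ as well.

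The data give $\Delta=-3.9\pm5.5$, with no sign of an excess, and Eq.~\ref{eq:stat} gives $\Delta\leq8.5$. The reduced prediction is $\Delta=0.498\,(R/{\rm nm})$. Rounding upward, we find at 95\% confidence, for $T_{\rm RH}\geq5.96$~MeV,
\begin{equation}
R\leq18~{\rm nm}~.
\label{eq:result}
\end{equation}
The lightest KK graviton must then weigh at least about 11~eV. Table~\ref{tab:var} shows how the two limits respond to changes in the inputs. The limit from $\Delta$ stays below 50~nm in every case.

\begin{table}[t]
\caption{Upper limits on $R$ in nm at 95\% confidence, for $T_{\rm RH}\geq5.96$~MeV. Each row changes one input.}
\label{tab:var}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & from $\Delta$ & from $I_A$\\ \hline
Adopted inputs & 18 & 50\\
$\beta=2$ & 15 & 42\\
$\rho_\odot=0.3$~GeV/cm$^3$ & 21 & 60\\
Halo signal omitted & 48 & 139\\
Production by neutrinos omitted & 26 & 75\\
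Extra invisible width equal to $\Gamma$ & 29 & 83\\
Measured $\Delta$ moved up to zero & 22 & 50\\
Band errors fully anticorrelated & 24 & 50\\
Intensities of Ref.~\cite{sreekumar}\footnote{$I_A=24.0\pm7.0$ and $I_B=7.83\pm1.05$, as tabulated in Ref.~\cite{smr}.} & 30 & 71\\
\end{tabular}
\end{ruledtabular}
\end{table}

The most important input is $T_{\rm RH}$, whose lower bound is itself a 95\% statement and depends on the data chosen. Below 5.96~MeV, and as long as the neutrinos nearly thermalize, Eq.~\ref{eq:scale} gives
\begin{equation}
R\leq18~{\rm nm}\times(5.96~{\rm MeV}/T_{\rm RH})^7~.
\end{equation}
A recent update~\cite{update} finds $T_{\rm RH}>4.27$~MeV without using nucleosynthesis, and about 1~MeV more when new helium data are included. Values of 4.27 and 5.3~MeV give $R\leq0.19~\mu$m and $R\leq41$~nm, respectively.

Equation~\ref{eq:result} is more than 2400 times below the limit of Ref.~\cite{kapner} and more than 1600 times below that of Ref.~\cite{lee}. It is a factor of about five or more below the limit stated in Ref.~\cite{langhoff}. For two equal flat dimensions with $\beta=1$, the mode density $2R$ becomes $2\pi R^2m$. The mean mass contributing to $\Delta$ is 82~MeV, so the same data give $R\leq3.7\times10^{-12}$~m. With the unification mass defined by $M_\ast^2=\sqrt{8\pi}M/(2\pi R)$~\cite{hoyle}, this implies $M_\ast\geq1.0\times10^4$~TeV, compared with 3.2~TeV in Ref.~\cite{kapner}.

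Like all limits from relic gravitons, ours rest on assumptions that laboratory tests do not need. They do not apply if the dimension reached its present size only after the epoch considered here, or if the gravitons decay mainly to hidden states. Nor do they apply if $\phi$ decays directly to neutrinos in the proportions that permit $T_{\rm RH}<1$~MeV~\cite{akita}. They also leave unchanged the limit $\lambda<38.6~\mu$m~\cite{lee} on a generic Yukawa force of gravitational strength. Under the stated assumptions, however, any violation of the inverse-square law found at micron distances would need an origin other than the gravitons of a flat extra dimension.

\end{document}
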